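# The one-loop correction to jet broadening in a $\mathcal N=4$ super Yang-Mills plasma beyond the dipole approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Hou and Ren computed numerically the world sheet one-loop correction to the jet quenching parameter, which is the small separation limit of a light-like Wilson loop. We extend their result to arbitrary transverse separation $L$. The correction is a convergent integral of Fredholm determinants, whose large $L$ expansion and domain of analyticity we determine analytically. The correction factor $(1-1.97\lambda^{-1/2})$ of the dipole limit becomes exactly $(1-4\ln2\,\lambda^{-1/2})$ at large $L$. The one-loop term is singular at an imaginary separation smaller than that of the classical singularity. Consequently the world sheet underlying the momentum distribution acquires negative modes above a finite transverse momentum, for which we prove upper and lower bounds.

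## 1 Introduction

A fast parton crossing the quark-gluon plasma is deflected many times, and this broadening drives its radiative energy loss [1]. The distribution $P(k)$ of the acquired transverse momentum is the Fourier transform of a light-like Wilson loop [2]. For a loop of length $L_-\to\infty$ and width $L$ in the fundamental representation, we write
$$\langle W\rangle=e^{-L_-E(L)} .\tag{1.1}$$
The exponent doubles in the adjoint representation at large $N_c$. The jet quenching parameter $\hat q$ is $8\sqrt2$ times the coefficient of $L^2$ in $E(L)$. It describes the Gaussian core of $P(k)$, while the tails require the whole function.

For $\mathcal N=4$ super Yang-Mills theory at temperature $T$ and large 't Hooft coupling $\lambda$, Liu, Rajagopal and Wiedemann obtained $E(L)$ from a space-like world sheet in Schwarzschild-$AdS_5$ [3]. The operator ordering was clarified in [2]. Rajagopal, Scheihing-Hitschfeld and Wiedemann later computed the full non-Gaussian distribution at leading order [4]. They recover $\hat q$ at the speed of light and zero longitudinal momentum transfer.

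Corrections to the background change $\hat q$ at relative order $\lambda^{-3/2}$ [5]. World sheet fluctuations enter already at order $\lambda^{-1/2}$. Zhang, Hou and Ren (ZHR) [6], building on [7], derived the fluctuation operators and the expression
$$E(L)=T\left[\frac K2\sqrt\lambda\,\sqrt{1+\epsilon^2}-\frac{I(\epsilon^2)}{\sqrt{1+\epsilon^2}}+O(\lambda^{-1/2})\right],\qquad \epsilon=\frac{\pi TL}{\sqrt2K}.\tag{1.2}$$
Here $K=\Gamma^2(\frac14)/(4\sqrt\pi)\simeq1.854$, and $I$ is a frequency integral of functional determinants. Let $1+\kappa(L)\lambda^{-1/2}$ be the factor which multiplies the classical value of $E(L)-E(0)$, so that
$$\kappa(L)=-\frac2K\,\frac{I(\epsilon^2)/\sqrt{1+\epsilon^2}-I(0)}{\sqrt{1+\epsilon^2}-1}.\tag{1.3}$$
ZHR evaluated $I(0)\simeq3.13$ and $I'(0)\simeq2.48$ numerically and found $\kappa(0)\simeq-1.97$. To our knowledge nothing has been established about $I$ beyond these two Taylor coefficients.

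In this paper we treat the function $I$ as a whole and prove two results. First, $I$ is finite at every real separation, and as $\epsilon\to\infty$
$$I(\epsilon^2)=2K\ln2\,(1+\epsilon^2)-\frac K6\ln\epsilon+c+O\!\left(\frac{\ln\epsilon}{\epsilon}\right),\tag{1.4}$$
with the constant $c$ given in (4.5). In particular,
$$\kappa(\infty)=-4\ln2\simeq-2.77 .\tag{1.5}$$

Second, $I(u)$ is analytic in the plane cut along $(-\infty,-\epsilon_c^2]$ and is singular at $u=-\epsilon_c^2$, where
$$\frac{12}{13}\le\epsilon_c<0.995 .\tag{1.6}$$
The classical action is regular up to $u=-1$. Since real momenta correspond to $-1<u\le0$, the one-loop singularity lies in the physical region. It is reached at the momentum
$$k_c=q_c\,\frac{\pi\sqrt\lambda\,T^2L_-}{2\sqrt2},\qquad \frac{12}5\le q_c<10 .\tag{1.7}$$
Neither result relies on numerical integration.

Section 2 collects what we need from [6], and section 3 gives the formula for $\kappa(L)$. We derive (1.4) in section 4, and (1.6) and (1.7) in section 5. Section 6 discusses the results and some open issues. The estimates and a check of the fluctuation operators are in the appendices.

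## 2 The one loop effective action

Let $r_h=\pi T$ and $f=1-r_h^4/r^4$. The classical world sheet extends along $x^-$ at $x^+=0$, with transverse profile $dx^2/dr=\pm\epsilon/(r^2\sqrt f)$. It reaches the horizon for every $\epsilon$, and the relation between $\epsilon$ and $L$ in (1.2) is exact. With $t=r_hx^-/\sqrt{1+\epsilon^2}$ and $d\rho=\pm\sqrt2\,dr/(r_h\sqrt f)$, the induced metric is
$$ds^2=(1+\epsilon^2)\,w^2(dt^2+d\rho^2),\qquad w=\frac{r_h}{\sqrt2\,r},\qquad-\infty<\rho<\infty .$$
Putting $s={\rm sgn}(\rho)\sqrt f$, we have
$$w'=-sw^2,\qquad s'=8w^5,\qquad s^2=1-4w^4 .\tag{2.1}$$
The function $w$ is even, has its maximum $1/\sqrt2$ at $\rho=0$, and falls off as $1/|\rho|$. Its moments are
$$M_p=\int w^p\,d\rho=2^{-(p+1)/2}B\!\left(\frac{p-1}4,\frac12\right).\tag{2.2}$$
In particular $M_2=K$, $M_4<0.424$, $M_5=1/4$, $M_6=K/12$ and $M_7=\pi/32$.

For modes of frequency $\omega>0$ in $t$, define $D_j=-\partial^2+\omega^2+V_j$ with $\partial=d/d\rho$ and
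$$V_0=0,\qquad V_1=8w^6,\qquad V_2=6w^2+8w^6,\qquad V_3=w^2-w' .\tag{2.3}$$
By (2.1), $2w^6\le V_j\le8w^2$ for $j=1,2,3$. The result of section 3 of [6], obtained there without expanding in $\epsilon$, is
$$I(\epsilon^2)=\int_0^\infty d\omega\,\ln Z(\omega),\qquad Z=\left|\frac{\det^2(D_3+2i\epsilon\omega w)\,\det^2(D_3-2i\epsilon\omega w)}{\det^{1/2}H\,\det^{1/2}D_1\,\det^{5/2}D_0}\right| ,\tag{2.4}$$
where
$$H=\begin{pmatrix}D_2&4i\epsilon\omega w\\4i\epsilon\omega w&D_1\end{pmatrix}.\tag{2.5}$$
The operator $H$ acts on two coupled normal modes $(\xi,\eta)$. The mode $\xi$ is time-like, because the classical world sheet is a saddle point [8]. We have rotated $\xi$ to the imaginary axis and rephased it. This changes the matrix of [6] only by constant phases of rows and columns, and leaves $Z$ unchanged.

Eqs. (1.2) and (2.4), including this treatment of $\xi$, are our physical input.

For a scalar or matrix potential $P$, we denote by $\ell[P]$ the logarithm of the modulus of $\det(D_0+P)/\det D_0$. The term linear in $w$ is not integrable. We replace it by $w^{1+\delta}$ and let $\delta\to0$. The limit exists because the first order trace of this term is imaginary or zero, and the remaining regularized determinant is continuous in the Hilbert-Schmidt norm [9].

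## 3 The formula for $\kappa(L)$

Let $G_j=D_j^{-1}$ and introduce the positive operators
$$X=4\omega^2\big(G_3^{1/2}wG_3^{1/2}\big)^2,\qquad Y=16\omega^2\,G_1^{1/2}wG_2wG_1^{1/2}.\tag{3.1}$$
We pair the conjugate fermionic factors in (2.4) and take the Schur complement of $D_2$ in (2.5). With $u=\epsilon^2$, this gives
$$\ln Z=a(\omega)+2\,{\rm Tr}\ln(1+uX)-\tfrac12{\rm Tr}\ln(1+uY),\tag{3.2}$$
where $a=4\ell[V_3]-\ell[V_1]-\frac12\ell[V_2]$. The coefficient of $u$ is $b(\omega)=2{\rm Tr}X-\frac12{\rm Tr}Y$. These are the functions $a$ and $b$ of [6].

Appendix A shows that ${\rm Tr}X$ and ${\rm Tr}Y$ are bounded in $\omega$, and that $a$, $b$, ${\rm Tr}X^2$ and ${\rm Tr}Y^2$ are integrable on $(0,\infty)$. Therefore
$$I(u)=I(0)+uI'(0)+\int_0^\infty\! d\omega\,\Big\{2{\rm Tr}\big[\ln(1+uX)-uX\big]-\tfrac12{\rm Tr}\big[\ln(1+uY)-uY\big]\Big\}\tag{3.3}$$
converges for all $u\ge0$. Together with (1.3), it gives $\kappa(L)$ at every separation.

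The singularities of (3.3) are fixed by the norms of $X$ and $Y$. The factorization
$$D_3-2\omega w=(\partial+\omega-w)(-\partial+\omega-w)\ge0$$
shows that $\|X\|\le1$. For the bosons we define
$$\epsilon_c^{-2}=\sup_{\omega>0}\|Y(\omega)\| .\tag{3.4}$$
We show in section 5 that $\epsilon_c<1$. On compact subsets of the plane cut along $(-\infty,-\epsilon_c^2]$, one has $|\ln(1+uy)-uy|\le Cy^2$ for $0\le y\le\epsilon_c^{-2}$. Hence (3.3) is analytic in the cut plane.

Its Taylor coefficients of order $n\ge2$ are
$$I_n=\frac{(-1)^n}{n}\int_0^\infty d\omega\left[\tfrac12{\rm Tr}Y^n-2{\rm Tr}X^n\right].\tag{3.5}$$
The fermionic integral is at most $\int{\rm Tr}X^2$. The bosonic one obeys
$$\int\|Y\|^n d\omega\le\int{\rm Tr}Y^n d\omega\le\epsilon_c^{-2(n-2)}\int{\rm Tr}Y^2d\omega .$$
Since $\|Y(\omega)\|$ is continuous, the $n$-th roots of both bounds tend to $\epsilon_c^{-2}>1$. It follows that
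$$\lim_{n\to\infty}|I_n|^{1/n}=\epsilon_c^{-2}.\tag{3.6}$$
Thus the fermions cannot cancel the bosonic singularity, and $I$ is singular at $u=-\epsilon_c^2$.

## 4 The large $L$ behavior

In the eigenbasis of the Pauli matrix $\sigma_1$, the operator $H$ has diagonal entries $D_0+\bar V\pm4i\epsilon\omega w$, with $\bar V=3w^2+8w^6$. Its off-diagonal entries are $3w^2$. Every $\epsilon$-dependent channel therefore has the form
$$-\partial^2+Q+V,\qquad Q=\omega(\omega\pm im).$$
There are four fermionic channels with $(m,V)=(2\epsilon w,V_3)$, and two bosonic ones with $(m,V)=(4\epsilon w,\bar V)$.

We prove in appendix B that each channel contributes to $\ell$ the amount
$${\rm Re}\int d\rho\left[\sqrt Q-\omega+\frac{V}{2\sqrt Q}+\frac{Q'^2}{32\,Q^{5/2}}\right].\tag{4.1}$$
The error, including the effect of the off-diagonal entries, is $O(\epsilon^{-1}\ln\epsilon)$ after integration over all frequencies.

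We integrate (4.1) over $0<\omega<\Lambda$ at fixed $\rho$. Up to terms which vanish as $\Lambda\to\infty$ and are dominated by a multiple of $w^2$,
$${\rm Re}\int_0^\Lambda(\sqrt Q-\omega)\,d\omega=\frac{m^2}8\ln\frac{4\Lambda}m-\frac{m^2}{16},\qquad {\rm Re}\int_0^\Lambda\frac{d\omega}{2\sqrt Q}=\frac12\ln\frac{4\Lambda}m .$$
For the last term we use $\int_0^\infty\omega^{-1/2}(\omega\pm im)^{-5/2}d\omega=-4/(3m^2)$, which gives $m'^2/(24m^2)$. One channel thus contributes the density
$$J(m,V)=\left(\frac{m^2}8+\frac V2\right)\ln\frac{4\Lambda}m-\frac{m^2}{16}+\frac{w'^2}{24w^2}.\tag{4.2}$$

According to (2.4) we need $4J(2\epsilon w,V_3)-J(4\epsilon w,\bar V)$. The term $-w'$ of $V_3$ is odd and drops out of the $\rho$ integral. Up to the stated error,
$$I=\lim_{\Lambda\to\infty}\left\{\int d\rho\left[2\ln2\,(1+\epsilon^2)w^2+\left(\frac{w^2}2-4w^6\right)\ln\frac{\Lambda}{\epsilon w}+\frac{w'^2}{8w^2}\right]-\frac12\int_0^\Lambda\ell[V_1]\,d\omega\right\}.\tag{4.3}$$
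Eq. (2.2) and its derivative in $p$ give
$$\int\frac{w'^2}{w^2}=\frac{2K}3,\qquad\int w^2\ln w=-K\left(\frac{\ln2}2+\frac\pi4\right),\qquad\int w^6\ln w=\frac K{12}\left(\frac23-\frac{\ln2}2-\frac\pi4\right).\tag{4.4}$$

The first integral in (4.3) contains $\frac K6\ln(\Lambda/\epsilon)$. Its cutoff dependence cancels against the second, because $\ell[V_1]=K/(3\omega)+O(\omega^{-3})$. We obtain (1.4) with
$$c=K\left(\frac{\ln2}{12}+\frac\pi{24}+\frac{11}{36}\right)-\frac12\lim_{\Lambda\to\infty}\left[\int_0^\Lambda\ell[V_1]\,d\omega-\frac K3\ln\Lambda\right].\tag{4.5}$$
The last term is the renormalized vacuum energy of the one transverse mode which does not couple to $\epsilon$.

Substituting in (1.2), we have through one loop
$$E(L)=\frac{KT}2\big(\sqrt\lambda-4\ln2\big)\sqrt{1+\epsilon^2}+\frac T\epsilon\left(\frac K6\ln\epsilon-c\right)+O\!\left(\frac{\ln\epsilon}{\epsilon^2}\right).\tag{4.6}$$
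The correction factor approaches its limit as
$$\kappa(L)=-4\ln2+\left(\frac{2I(0)}K-4\ln2\right)\frac1\epsilon+O\!\left(\frac{\ln\epsilon}{\epsilon^2}\right).\tag{4.7}$$
With the value of $I(0)$ from [6], the coefficient of $1/\epsilon$ is about $0.6$.

## 5 The critical momentum

At imaginary separation $\epsilon=ix$, the operator (2.5) is real and symmetric:
$$H_x={\rm diag}(D_2,D_1)-4x\omega w\,\sigma_1 .$$
Its Schur complement shows that $H_x\ge0$ if and only if $x^2\|Y\|\le1$. So $\epsilon_c$ is the largest $x$ for which $H_x\ge0$ at all frequencies.

Both bounds in (1.6) come from an identity at $x=1$:
$$H_1=(-\partial+sM)(\partial+sM)+R,\tag{5.1}$$
$$M=\begin{pmatrix}-3w&\omega\\\omega&-w\end{pmatrix},\qquad R=4w^4\begin{pmatrix}\omega^2+2w^2&-2\omega w\\-2\omega w&\omega^2\end{pmatrix}.$$
To check it, note that the product equals $-\partial^2+s^2M^2-(sM)'$. By (2.1), $(sM)'=8w^5M+s^2{\rm diag}(3w^2,w^2)$, and the three entries then agree. In the same way, with $W=s(\omega-w)$,
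$$D_1=(-\partial+W)(\partial+W)+2\omega w+4\omega^2w^4 .\tag{5.2}$$

### 5.1 The lower bound

Write $x=1/(1+\theta)$ with $\theta\ge0$. Then (5.1) and (5.2) imply
$$\frac{H_x}x=H_1+\theta H_0\ \ge\ R+\theta\,{\rm diag}\big(\omega^2+V_2,\ 2\omega w+4\omega^2w^4\big).$$
Put $v=\omega/w$ and $z=4w^4\le1$. The matrix on the right has a positive diagonal, and its determinant is non-negative when
$$\left[v^2+2+\theta\left(2+\frac{v^2+6}z\right)\right]\left[1+\theta+\frac{2\theta}{zv}\right]\ge4 .\tag{5.3}$$
The left side is smallest at $z=1$. For $\theta=1/12$ it is at least
$$\frac{26}9+\frac{169}{144}v^2+\frac4{9v}\ \ge\ \frac{26}9+3\left(\frac{169}{2916}\right)^{1/3}>4,$$
by the inequality of arithmetic and geometric means. Hence $\epsilon_c\ge12/13$.

The same condition locates the critical frequency. For $\omega\ge1$ we have $v^2\ge2$, so (5.3) holds with $\theta=0$. For any $\omega$ it holds with $\theta=\omega/\sqrt2$. Indeed $zv=4\omega w^3\le\sqrt2\,\omega$, so both brackets are then at least 2. Thus
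$$\|Y\|\le1\quad(\omega\ge1),\qquad\|Y\|\le\left(1+\omega/\sqrt2\right)^2\quad(\omega>0).\tag{5.4}$$

### 5.2 The upper bound

Let $y=1/w$, so that $y'=s$. The function
$$\psi=(\xi,\eta)=\big(y^2,\ y^2+y/\omega\big)\,e^{-\omega y}$$
is annihilated by $\partial+sM$. Only $R$ contributes to its expectation value:
$$\langle\psi,H_1\psi\rangle=-4\int(w^2+2\omega w-2\omega^2)\,e^{-2\omega y}d\rho=-4\int(12w^6-8\omega^2w^4)\,e^{-2\omega y}d\rho .\tag{5.5}$$
The last two integrands differ by the derivative of $s(w-\omega)e^{-2\omega y}$.

Take $\omega=1/2$. The last integrand becomes $(12w^7-2w^5)\,ye^{-y}$. Its first factor changes sign at $w=1/\sqrt6$, and $ye^{-y}$ increases with $w$ for $w<1$. Therefore
$$\langle\psi,H_1\psi\rangle\le-4\sqrt6\,e^{-\sqrt6}\,(12M_7-2M_5)<-0.57 .\tag{5.6}$$

On the other hand,
$$\langle\psi,(H_x-H_1)\psi\rangle=4(1-x)\int F(y)\,d\rho,\qquad F=(y^3+2y^2)e^{-y}.$$
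We insert $1=s^2+4w^4\le|s|+4w^4$ and use $F\le27e^{-3}+8e^{-2}<2.43$. This gives
$$\int F\,d\rho\le2\int_0^\infty F\,dy+4M_4\times2.43<24.2 .$$
For $x=0.995$ we conclude that $\langle\psi,H_x\psi\rangle<-0.57+0.49<0$. Hence $\epsilon_c<0.995$, which completes the proof of (1.6).

By (5.4), the supremum in (3.4) is attained at some frequency $0<\omega_c<1$. As $Y$ is compact, $H_{\epsilon_c}$ has a normalizable zero mode at that frequency. For $x>\epsilon_c$ there is an interval of frequencies with negative modes.

### 5.3 The momentum distribution

For large $L_-$, the Fourier transform of (1.1) is evaluated at a saddle point in $L$. Define
$$q=\frac{2\sqrt2\,k}{\pi\sqrt\lambda\,T^2L_-}.$$
The classical term of (1.2) places the saddle at $\epsilon=-iq/\sqrt{1+q^2}$. Its one-loop displacement affects only the next order. With the distribution normalized, the terms extensive in $L_-$ are
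$$-\frac{\ln P(k)}{L_-}=T\sqrt{1+q^2}\left[\frac K2\sqrt\lambda-I\!\left(-\frac{q^2}{1+q^2}\right)\right]-E(0)+O(\lambda^{-1/2}).\tag{5.7}$$
The one-loop term is real and analytic for $q<q_c=\epsilon_c/\sqrt{1-\epsilon_c^2}$ and is singular at $q_c$. The bounds (1.6) give (1.7). For an adjoint parton, $L_-$ is replaced by $2L_-$.

The singularity also shows up in the cumulants of $k$, which are proportional to the Taylor coefficients of $E(L)$. The classical series in $\epsilon^2$ has radius of convergence 1, while the one-loop series has radius $\epsilon_c^2$. Hence the ratio of the one-loop to the classical $2n$-th cumulant has an $n$-th root whose modulus has upper limit $\epsilon_c^{-2}>1$. The strong coupling expansion is not uniform in the order of the cumulant.

## 6 Concluding remarks

The correction to $\hat q$ found in [6] is the endpoint of a function $\kappa(L)$ which is finite at all separations. At the other end it equals $-4\ln2$. The relative reduction of the exponent is about 40% larger for a wide loop than for a narrow one.

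The value (1.5) can be compared with an elementary calculation. A spatial string lying on the horizon has, in units of the AdS radius, two bosons of squared mass 4, six massless bosons and eight fermions of squared mass 1. Their vacuum energy density is $-\frac1{8\pi}\cdot8\ln4$, which multiplies the tension $\sqrt\lambda/2\pi$ by $1-4\ln2/\sqrt\lambda$. Calculations of this kind were made for the D4-brane model in [10], and we do not claim this value of the spatial tension as new. Eq. (4.6) shows that the light-like loop, which extends from the horizon to the boundary, receives the same factor.

The critical momentum is invisible at leading order. For $k>k_c$ the world sheet independent of $x^-$ has negative modes on the rotated contour, so the exponential tail which it predicts is not supported by a Gaussian expansion around it. Appendix C traces these modes to an attractive tidal potential. The non-zero frequency $\omega_c$ suggests that a world sheet modulated along the light cone takes over, but we have not constructed it.

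Several questions remain open. We have no closed form for $\kappa(0)$, and we have not proved that $\kappa(L)$ is negative at intermediate separations. The correction of relative order $\lambda^{-1}$ is also still unknown.

## Appendix A. The convergence of the frequency integral

In the appendices, $C$ denotes constants independent of $\omega$ and $\epsilon$. Let $G_*=(D_0+2w^6)^{-1}$. The kernels satisfy $0\le G_j\le G_*$ for $j=1,2,3$, and
$$G_*(\rho,\rho)\le C\min\left(1+|\rho|,\ \omega^{-1}\right),\qquad G_*(\rho,\rho')\le G_*(\rho,\rho)\,e^{-\omega|\rho-\rho'|}.\tag{A.1}$$
The second bound is the maximum principle. The first follows from $G_*(\rho,\rho)=\sup_\phi|\phi(\rho)|^2/\langle\phi,G_*^{-1}\phi\rangle$, together with
$$|\phi(\rho)|^2\le C(1+|\rho|)\int\big(|\phi'|^2+2w^6|\phi|^2\big),\qquad|\phi(\rho)|^2\le\frac1{2\omega}\int\big(|\phi'|^2+\omega^2|\phi|^2\big).$$

Put $h(\rho)=w(\rho)G_*(\rho,\rho)$. Then $\int h^2\le C/\omega$, and
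$${\rm Tr}X,\ {\rm Tr}Y\le16\omega^2\iint h(\rho)h(\rho')\,e^{-2\omega|\rho-\rho'|}\le16\,\omega\int h^2\le C .$$
So $b$, ${\rm Tr}X^2$ and ${\rm Tr}Y^2$ are bounded at small $\omega$. The function $a$ is $O(\ln\omega)$ there, by (B.3) with $\nu=0$.

At large $\omega$, comparison with $G_0=e^{-\omega|\rho-\rho'|}/2\omega$ shows that the traces of $X$ and $Y$ are $O(\omega^{-1})$ and their norms are $O(\omega^{-2})$. Hence ${\rm Tr}X^2$ and ${\rm Tr}Y^2$ are $O(\omega^{-3})$. The resolvent identity gives
$$0\le(G_0-G_j)(\rho,\rho')\le C\omega^{-3}\big(1+\omega|\rho-\rho'|\big)e^{-\omega|\rho-\rho'|},$$
and therefore
$$b=8\omega^2\iint w(\rho)w(\rho')\big(G_3^2-G_1G_2\big)=O(\omega^{-3}),$$
where the kernels are multiplied pointwise. Finally, $\ell[V_j]=\int V_j/2\omega+O(\omega^{-3})$ and $\int(4V_3-V_1-\frac12V_2)=3M_2\cdot\frac13-12M_6=0$. Thus $a=O(\omega^{-3})$.

## Appendix B. The error of the WKB approximation

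We use the Liouville-Green comparison equation [11]. For real $\nu$ and $\mu$, let
$$Q_\mu=\omega^2+i\nu w+\mu^2w^2,\qquad S=Q_\mu^{1/4}\big(Q_\mu^{-1/4}\big)''=\frac5{16}\frac{Q_\mu'^2}{Q_\mu^2}-\frac{Q_\mu''}{4Q_\mu}.$$
Since $|w'|\le w^2$ and $|w''|\le2w^3$, we have $|Q_\mu'|\le Cw|Q_\mu|$ and $|S|\le Cw^2$, uniformly in $\omega$, $\nu$ and $\mu$. The regulator $w^{1+\delta}$ obeys similar bounds, so the estimates below survive the limit $\delta\to0$.

The reference operator $-\partial^2+Q_\mu+S$ has the exact solutions $Q_\mu^{-1/4}\exp(\pm\int\sqrt{Q_\mu})$. The Gelfand-Yaglom formula [12] and the usual construction of the Green function $g$ give
$$\ell[Q_\mu-\omega^2+S]={\rm Re}\int\big(\sqrt{Q_\mu}-\omega\big)d\rho,\qquad g(\rho,\rho')=\frac{\exp\big(-\int_{\rho_<}^{\rho_>}\sqrt{Q_\mu}\big)}{2\,Q_\mu(\rho)^{1/4}Q_\mu(\rho')^{1/4}} .\tag{B.1}$$
For the fermions we take $\nu=\pm2\epsilon\omega$. For $H$ we take the direct sum of the reference operators with $\nu=\pm4\epsilon\omega$. In each case the true operator differs from the reference one by a potential $U=wNw$, with $N$ a bounded scalar or matrix function.

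### B.1 The region $\omega\ge C_0/\epsilon$

Take $\mu=0$, so that $Q_\mu=Q$ and $|Q|\ge\max(\omega^2,2\epsilon\omega w)$. The exponential in (B.1) has modulus at most one. The Hilbert-Schmidt norm of $wgwN$ is therefore bounded by
$$\Delta=C\int\frac{w^2\,d\rho}{|Q|^{1/2}}\le C\min\left(\omega^{-1},(\epsilon\omega)^{-1/2}\right),\tag{B.2}$$
where we used $M_{3/2}<\infty$. We fix $C_0$ so large that $\Delta\le1/2$ in this region. Then
$$\ln\det(1+gU)={\rm Tr}\,gU+O(\Delta^2).$$
The off-diagonal entries of $U$ do not contribute to the trace. Each diagonal entry gives
$$\int\frac{V-S}{2\sqrt Q}=\int\frac V{2\sqrt Q}+\frac12\int\Big[\big(Q^{-1/4}\big)'\Big]^2=\int\left[\frac V{2\sqrt Q}+\frac{Q'^2}{32\,Q^{5/2}}\right].$$
With (B.1), this is (4.1). By (B.2), the integral of $\Delta^2$ over the region is $O(\epsilon^{-1}\ln\epsilon)$.

### B.2 The region $\omega<C_0/\epsilon$

Here $\omega\le1$ for large $\epsilon$. Fix $\mu$ so large that ${\rm Re}(\mu^2w^2+S)\ge w^2$, and interpolate linearly between the reference operator and the true one.

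Along the path the operator is $\mathcal A+i\mathcal B$, with $\mathcal B$ bounded and symmetric and $\mathcal A\ge D_0+2w^6$. Its inverse is $\mathcal A^{-1/2}\mathcal C\mathcal A^{-1/2}$, where $\mathcal C=(1+i\mathcal A^{-1/2}\mathcal B\mathcal A^{-1/2})^{-1}$ has norm at most one. By (A.1), the derivative of $\ell$ along the path is bounded by
$$\big|{\rm Tr}\,(\mathcal A+i\mathcal B)^{-1}U\big|\le C\int w^2G_*(\rho,\rho)\,d\rho\le C\big(1+|\ln\omega|\big).$$
Moreover $|\sqrt{Q_\mu}-\sqrt Q|\le C\min(w,w^2/\omega)$, and the integral of this obeys the same bound. Hence, for every real $\nu$ and $\omega\le1$,
$$\Big|\,\ell-\sum_{\rm channels}{\rm Re}\int\big(\sqrt Q-\omega\big)d\rho\,\Big|\le C\big(1+|\ln\omega|\big).\tag{B.3}$$
The last two terms of (4.1) are $O((\epsilon\omega)^{-1/2})$, as in (B.2). Integrating these bounds over $0<\omega<C_0/\epsilon$ again gives $O(\epsilon^{-1}\ln\epsilon)$. This proves the error estimate used in section 4.

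## Appendix C. The fluctuations at $\epsilon=i$

At $\epsilon=i$ the induced metric degenerates, and the string is expected to probe only the neighborhood of a complex null geodesic. The bosonic equations should then reduce to decoupled oscillators. We verify this, which tests (2.5) at finite $\epsilon$.

Let $f_1$ and $f_2$ solve
$$f_1''=(\omega^2-16w^6)f_1,\qquad f_2''=(\omega^2+8w^6)f_2,\tag{C.1}$$
and define
$$\xi=\frac{f_1-sf_2}{2w^2},\qquad\chi=\frac{f_2-sf_1}{2w^2},\qquad\omega\eta=\chi'+sw\chi+4w\xi .$$
The first two relations are a boost of rapidity $\beta$, with $\tanh\beta=s$ and $\beta'=2w$. Differentiating twice, we get
$$\xi''=(\omega^2-10w^2+8w^6)\xi-4w(\chi'+sw\chi),$$
$$\chi''=(\omega^2-2w^2+4s^2w^2)\chi+8sw^2\xi-4w\xi' .$$
The first equation is $D_2\xi=4\omega w\eta$. The second is $\eta'-sw\eta=\omega\chi$. Since $D_1=\omega^2-(\partial+sw)(\partial-sw)$, it implies $D_1\eta=4\omega w\xi$. Hence $H_1(\xi,\eta)=0$.

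Including the uncoupled mode $D_1$, the three potentials are $8w^6$, $8w^6$ and $-16w^6$. They sum to zero, as the tidal eigenvalues along a null geodesic of an Einstein space must. The last one is attractive and therefore has a bound state. The map above turns this state into a normalizable zero mode of $H_1$ at non-zero frequency, in agreement with section 5.

## References

[1] R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B 484 (1997) 265.

[2] F. D'Eramo, H. Liu and K. Rajagopal, *Transverse momentum broadening and the jet quenching parameter, redux*, arXiv:1006.1367.

[3] H. Liu, K. Rajagopal and U. A. Wiedemann, *Calculating the jet quenching parameter from AdS/CFT*, hep-ph/0605178; *Wilson loops in heavy ion collisions and their calculation in AdS/CFT*, hep-ph/0612168.

[4] K. Rajagopal, B. Scheihing-Hitschfeld and U. A. Wiedemann, *Dynamics of heavy quarks in strongly coupled $\mathcal N=4$ SYM plasma*, arXiv:2501.06289.

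[5] N. Armesto, J. D. Edelstein and J. Mas, *Jet quenching at finite 't Hooft coupling and chemical potential from AdS/CFT*, hep-ph/0606245.

[6] Z.-q. Zhang, D.-f. Hou and H.-c. Ren, *The finite 't Hooft coupling correction on the jet quenching parameter in a $\mathcal N=4$ super Yang-Mills plasma*, arXiv:1210.5187.

[7] D.-f. Hou, J. T. Liu and H.-c. Ren, *The partition function of a Wilson loop in a strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills plasma with fluctuations*, arXiv:0809.1909.

[8] P. C. Argyres, M. Edalati and J. F. Vázquez-Poritz, *Spacelike strings and jet quenching from a Wilson loop*, hep-th/0612157.

[9] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society (2005).

[10] F. Bigazzi, A. L. Cotrone, L. Martucci and L. A. Pando Zayas, *Wilson loop, Regge trajectory and hadron masses in a Yang-Mills theory from semiclassical strings*, hep-th/0409205.

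[11] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974), chapter 6.

[12] I. M. Gelfand and A. M. Yaglom, J. Math. Phys. 1 (1960) 48.
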